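# A short proof that Hamburger's Hypothesis is independent of strong reflection at the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Ottenbreit Maschio Rodrigues and Sakai proved that reflection of non-metrizability below the continuum is independent of a combination of strong reflection principles. We give a shorter proof, in which one lemma replaces their structure theory of mixed support iterations and their two-dimensional generic large cardinals. The proof also removes their superhuge cardinal and gives the full axiom $\mathsf{MA}^{++}(\mathrm{ccc})$ in the second model, answering one of their questions.

## 1. Introduction

Write $\mathfrak c=2^{\aleph_0}$. *Hamburger's Hypothesis* $\mathsf{HH}(<\mathfrak c)$ says that every non-metrizable space whose points all have character $<\mathfrak c$ has a non-metrizable subspace of size $<\mathfrak c$. A poset is *Cohen* if it is forcing equivalent to some $\mathrm{Fn}(I,2)$. We use three abbreviations, whose ingredients are recalled in §4.

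* $\mathsf{Refl}$ is the conjunction of $\mathsf{SDLS}^{int}_+(\mathcal L^{\aleph_0}_{stat},<\mathfrak c)$, $\mathsf{SDLS}^{int}_+(\mathcal L^{\mathsf{PKL}}_{stat},<\mathfrak c)$ and $\mathsf{GRP}^{<\mathfrak c}(\le\mathfrak c)$.
* $\mathsf{MA}^{++}(\Gamma)$ means $\mathsf{MA}^{++\eta}(\Gamma,<\mathfrak c)$ for all $\eta<\mathfrak c$.
* $\mathsf{Sat}$ says that $\mathcal P_{\mathfrak c}(\lambda)$ carries a $\sigma$-saturated normal ideal for every $\lambda\ge\mathfrak c$.

### The known result

The main theorems of [III] (Theorems 6.3 and 6.4) give, from two supercompact cardinals, the consistency of each of the following.

* $\mathsf{Refl}+\mathsf{HH}(<\mathfrak c)+\mathsf{MA}^{++}(\mathrm{Cohen})$.
* $\mathsf{Refl}+\neg\mathsf{HH}(<\mathfrak c)$, together with $\mathsf{MA}^{++}$ for the ccc posets belonging to an inner model $M_0$. Here $M_0$ has the same value of $\mathfrak c$, and the universe is an extension of $M_0$ by a regular subposet of the completion of a product of a ccc poset and a $<\mathfrak c$-closed poset.

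From a superhuge cardinal with a supercompact above it, they add $\mathsf{Sat}$ to both. I know of no other proof.

### What is proved here

**Theorem 1.** *Let $\kappa<\kappa_1$ be supercompact. There are two forcing extensions satisfying $\mathfrak c=\kappa$, $\mathsf{Refl}$ and $\mathsf{Sat}$, such that*

1. *the first satisfies $\mathsf{MA}^{++}(\mathrm{Cohen})$ and $\mathsf{HH}(<\mathfrak c)$;*
2. *the second satisfies $\mathsf{MA}^{++}(\mathrm{ccc})$ and $\neg\mathsf{HH}(<\mathfrak c)$.*

*Each is a $<\mathfrak c$-closed forcing extension of an inner model with the same value of $\mathfrak c$.*

Superhuge cardinals are supercompact, so this contains all parts of both theorems of [III]. Part 2 also answers Problem 6.5 of [III], which asks for the full ccc axiom.

Let $\Gamma$ be the class of Cohen posets or the class of ccc posets. We use the following form of the Laver-generic supercompactness of [II].

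> $\mathsf{LG}(\kappa,\Gamma)$: for every $R\in\Gamma$ and every cardinal $\theta$ there is $C\in\Gamma$ such that every $C$-generic extension $V[H]$ contains a $V$-generic filter $h\subseteq R$ and an elementary embedding $j:V\to W$, where $\mathrm{crit}(j)=\kappa$, $j(\kappa)>\theta$, and $W$ is transitive and closed under $\theta$-sequences in $V[H]$.

The work lies in the following analogue of Laver's indestructibility theorem.

**Theorem 2.** *Let $\kappa$ be supercompact and let $\Gamma$ be either class. There is a poset $P_\kappa$ of size $\kappa$ such that, whenever $\dot Q$ names a $<\kappa$-directed closed poset, $P_\kappa*\dot Q$ forces that $\kappa$ is regular, $\kappa=\mathfrak c=2^{<\kappa}$, and $\mathsf{LG}(\kappa,\Gamma)$ holds.*

### The simplification

The proof in [III] builds a mixed support iteration over a second, preparatory iteration. Through fourteen lemmas (§5 there), it represents the quotients as projections of products of ccc and closed posets. The closed factor must then be carried through the reflection arguments, using the two-dimensional notions of its §4.

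We keep mixed supports, but use a single iteration and *construct the generic filter for the closed coordinates of the tail in the ground model*. What remains is ccc by a $\Delta$-system argument. No preparatory iteration, factorization of the tail, or preservation theorem for closed forcing is needed. Every principle except $\mathsf{GRP}$ then follows directly from $\mathsf{LG}$.

The techniques are classical: Laver's preparation [L], term forcing, Silver's master conditions, and building generic filters by counting (see [C]). Building a term-forcing generic in the ground model occurs in an argument of Magidor on strong compactness, presented in [C]. For related iterations, see [Kr], [CF] and [U].

### Quoted results

Besides textbook forcing and the combinatorial forms of the two $\mathsf{SDLS}$ principles stated in §4, we use the following. No result of [III] is used.

* **(F1)** [L] If $\kappa$ is supercompact, there is $\ell:\kappa\to V_\kappa$ such that, for all $\lambda\ge\kappa$ and $x\in H(\lambda^+)$, some ultrapower embedding $j$ by a normal measure on $\mathcal P_\kappa(\lambda)$ has $j(\ell)(\kappa)=x$.
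* **(F2)** [S] If $\lambda$ is a singular strong limit cardinal above a supercompact, then $2^\lambda=\lambda^+$.
* **(F3)** [DTW] Cohen posets preserve non-metrizability, where a ground model space is given the topology generated by its old open sets.
* **(F4)** [I, Lemmas 4.10 and 4.11] If $\kappa=2^{<\kappa}$ is regular and uncountable and $\kappa_1>\kappa$ is supercompact, then $\mathrm{Col}(\kappa,<\kappa_1)$ forces $\mathsf{GRP}^{<\kappa}(\le\kappa)$.

All but (F2) are also quoted as inputs in [III].

## 2. The main lemma

Posets are nonempty preorders. A poset is *$<\beta$-directed closed* if every directed family indexed by an ordinal below $\beta$ has a lower bound.

Let $S\subseteq\gamma$ be a set of inaccessible cardinals. A *mixed iteration with closed coordinates $S$* is a sequence $\langle P_\alpha,\dot Q_\beta:\alpha\le\gamma,\ \beta<\gamma\rangle$ as follows. Each $\dot Q_\beta$ is a $P_\beta$-name for a poset that is $<\beta$-directed closed if $\beta\in S$, and ccc otherwise. A condition in $P_\alpha$ is a function $p$ such that

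* $\operatorname{dom}p\subseteq\alpha$, and $\operatorname{dom}p\setminus S$ is finite;
* $\operatorname{dom}p\cap\mu$ is bounded in $\mu$ for every inaccessible $\mu$;
* $p(\beta)$ is a $P_\beta$-name with $\Vdash_\beta p(\beta)\in\dot Q_\beta$, for each $\beta\in\operatorname{dom}p$.

Names are tacitly replaced by equivalent names of least rank. We put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q{\restriction}\beta\Vdash_\beta q(\beta)\le p(\beta)$ for all $\beta\in\operatorname{dom}p$. As usual, $P_\beta$ is a complete suborder of $P_\alpha$ for $\beta\le\alpha$, and $P_{\beta+1}$ is equivalent to $P_\beta*\dot Q_\beta$.

The iteration has *Cohen type* if $\dot Q_\beta$ is the two-element antichain $\{0,1\}$ for every $\beta\notin S$.

**Lemma 3.** *Let $\lambda$ be an uncountable cardinal and $M$ an inner model of ZFC closed under $\lambda$-sequences. In $M$, let $P_\gamma$ be a mixed iteration with closed coordinates $S$. Let $\delta<\gamma$ and $E=S\setminus\delta$. Assume that, in $V$,*
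$$|P_\delta|<\lambda<\min E\qquad\text{and}\qquad|\mathcal P(P_\gamma)\cap M|\le\lambda^+ .$$
*Let $m\in P_\gamma$ have $\operatorname{dom}m\subseteq E$, and let $G\subseteq P_\delta$ be $V$-generic.*

*Then $V[G]$ has a ccc poset $C$ such that every $C$-generic extension $V[G][H]$ contains an $M$-generic filter $H^*\subseteq P_\gamma$ with $G\cup\{m\}\subseteq H^*$, for which $M[H^*]$ is closed under $\lambda$-sequences in $V[G][H]$. If the iteration has Cohen type, then $C$ is Cohen.*

**Proof.** Put $J=\gamma\setminus(\delta\cup E)$. The relations $\Vdash_\beta$ are those of $M$. Order $T=\{t\in P_\gamma:\operatorname{dom}t\subseteq E\}$ by
$$t'\le^*t\iff\operatorname{dom}t'\supseteq\operatorname{dom}t\ \text{ and }\ \Vdash_\beta t'(\beta)\le t(\beta)\text{ for all }\beta\in\operatorname{dom}t.$$
Every $\le^*$-decreasing sequence of length $<\lambda^+$ belongs to $M$ and has a lower bound. Indeed, take the union of the domains, and at each coordinate take a name for a lower bound. Since $\lambda<\min E$, these names exist and the domain is permitted.

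There are at most $\lambda^+$ dense subsets of $T$ in $M$. Meeting them one at a time, starting from $m$, we obtain **in $V$** an $M$-generic filter $K\subseteq T$ containing $m$. Since $G$ is $V$-generic, it is $M[K]$-generic. Hence $G\times K$ is $M$-generic for $P_\delta\times T$.

In $V[G]$, for $\delta\le\alpha\le\gamma$, let
$$C_\alpha=\{p\in P_\alpha: p{\restriction}\delta\in G\text{ and }p{\restriction}E\in K\},$$
with the order of $P_\alpha$. We show that $C=C_\gamma$ works.

**(a) Amalgamation.** *Let $p,q\in C_\alpha$ and $\delta\le\beta\le\alpha$. Suppose that $r\in C_\beta$ extends $p{\restriction}\beta$ and $q{\restriction}\beta$, and that $p,q$ agree at their common coordinates in $J\setminus\beta$. Then $p,q$ are compatible in $C_\alpha$.*

Choose $t\in K$ that is $\le^*$-below $p{\restriction}E$, $q{\restriction}E$ and $r{\restriction}E$. Then
$$r\ \cup\ t{\restriction}[\beta,\alpha)\ \cup\ p{\restriction}(J\setminus\beta)\ \cup\ q{\restriction}(J\setminus\beta)$$
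is a common extension in $C_\alpha$. Note that for $\beta=\delta$ a suitable $r$ always exists, because $C_\delta=G$.

**(b) Density.** *If $D\in M$ is dense open in $P_\alpha$, then $D\cap C_\alpha$ is dense in $C_\alpha$.*

Fix $p\in C_\alpha$. In $M$, let $D'$ be the set of $(r,t)\in P_\delta\times T$ for which some $q\in D$ satisfies
$$q\le p,\qquad r=q{\restriction}\delta,\qquad t\le^*q{\restriction}E.$$
It suffices to show that $D'$ is dense below $(p{\restriction}\delta,p{\restriction}E)$. Then $G\times K$ meets $D'$, and the witness $q$ lies in $C_\alpha$.

Given $(r,t)$ below that pair, choose $q\in D$ extending the condition $r\cup t{\restriction}\alpha\cup p{\restriction}J$, which extends $p$. For each $\beta\in\operatorname{dom}t\cap\alpha$, replace $q(\beta)$ by a name for

> $q(\beta)$ if $q(\beta)\le t(\beta)$, and $t(\beta)$ otherwise.

Since $q{\restriction}\beta$ forces the first alternative, induction on the coordinates shows that the new condition is equivalent to the old one. So it is still in $D$ and below $p$. For this new $q$, the pair $\big(q{\restriction}\delta,\ q{\restriction}E\cup t{\restriction}[\alpha,\gamma)\big)$ belongs to $D'$ and extends $(r,t)$. This proves (b).

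Now let $H\subseteq C_\alpha$ be $V[G]$-generic, and let $H^*$ be its upward closure in $P_\alpha$. By (b), $H^*$ is an $M$-generic filter, and clearly $H^*\cap C_\alpha=H$. By (a), each member of $G$ is compatible with every member of $C_\alpha$, so $G\subseteq H$. Likewise $m\in H$ when $\alpha=\gamma$.

**(c) Closure.** *If $C_\alpha$ is ccc, then $M[H^*]$ is closed under $\lambda$-sequences in $V[G][H]$.*

As $|P_\delta|<\lambda$, the model $M[G]$ is closed under $\lambda$-sequences in $V[G]$. Let $\dot f$ be a $C_\alpha$-name for a function from $\lambda$ to the ordinals. For each $i<\lambda$, choose a countable maximal antichain of conditions $p$ deciding $\dot f(i)$. The resulting triples $(i,p,\text{value})$ form a subset of $M$ of size $\lambda$, which therefore belongs to $M[G]$. From it and $H^*$ we compute $\dot f[H]$. Closure under sequences of ordinals suffices, since $M[H^*]$ satisfies choice.

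**(d) Chain condition.** *Each $C_\alpha$ is ccc in $V[G]$.*

We use induction on $\alpha$. Let $p_i\in C_\alpha$ for $i<\omega_1$. We may assume that the finite sets $\operatorname{dom}p_i\cap J$ form a $\Delta$-system. If the root is empty, apply (a) with $\beta=\delta$.

Otherwise let $\xi<\alpha$ be the maximum of the root. Since $C_\xi$ is ccc, some condition forces that $p_i{\restriction}\xi$ is in the generic filter for uncountably many $i$. Let $H\subseteq C_\xi$ be a generic filter containing this condition. The poset $\dot Q_\xi[H^*]$ is ccc in $M[H^*]$. By (c), and since $\lambda$ remains uncountable, it is ccc in $V[G][H]$.

So there are $i\ne k$ such that $p_i{\restriction}\xi,\ p_k{\restriction}\xi\in H$ and the values of $p_i(\xi)$ and $p_k(\xi)$ are compatible. Choose $r\in H$ below both restrictions, and a name $\sigma\in M$ for an element of $\dot Q_\xi$, with $r\Vdash_\xi\sigma\le p_i(\xi),p_k(\xi)$. Apply (a) with $\beta=\xi+1$ and the condition $r\cup\{(\xi,\sigma)\}$. It shows that $p_i$ and $p_k$ are compatible.

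**(e) Cohen type.** Call $p$ *determined* if $p(\xi)\in\{\check0,\check1\}$ for all $\xi\in\operatorname{dom}p\cap J$. We show by induction on $\alpha$ that determined conditions are dense in $C_\alpha$.

Given an undetermined $p$, let $\xi=\max(\operatorname{dom}p\cap J)$. By (b) and the induction hypothesis, some determined $r\le p{\restriction}\xi$ in $C_\xi$ forces $p(\xi)=\check e$ for some $e<2$. Then $r\cup\{(\xi,\check e)\}\cup p{\restriction}(\xi,\alpha)$ is a determined extension of $p$ in $C_\alpha$.

The map $p\mapsto p{\restriction}J$ sends the determined conditions of $C$ onto $\mathrm{Fn}(J,2)$. It preserves order, and it preserves incompatibility by (a) with $\beta=\delta$. So $C$ is Cohen. ∎

## 3. Proof of Theorem 2

**The forcing.** Take $\ell$ from (F1). Let $S$ be the set of inaccessible $\alpha<\kappa$ with $\ell''\alpha\subseteq V_\alpha$. Define a mixed iteration of length $\kappa$ with closed coordinates $S$ as follows.

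* For $\alpha\in S$, if $\ell(\alpha)$ is a triple whose first entry is a $P_\alpha$-name for a $<\alpha$-directed closed poset, let $\dot Q_\alpha$ be that entry. Otherwise let $\dot Q_\alpha$ be trivial.
* In the ccc case only: if $\alpha\in S$ and $\ell(\alpha)$ is a triple whose second entry is a $P_{\alpha+1}$-name for a ccc poset, let $\dot Q_{\alpha+1}$ be that entry.
* All remaining iterands are the antichain $\{0,1\}$.

We have $P_\alpha\in V_\kappa$ for $\alpha<\kappa$, so $P_\kappa=\bigcup_{\alpha<\kappa}P_\alpha\subseteq V_\kappa$ has size $\kappa$.

It is also $\kappa$-cc. Let $j$ be the ultrapower embedding by a normal measure on $\kappa$. A maximal antichain $A\subseteq P_\kappa$ remains maximal in $j(P_\kappa)$, of which $P_\kappa$ is an initial segment. Since $A\subseteq j(A)$, we get $A=j(A)$, so $|A|<\kappa$.

Thus $P_\kappa$ forces that $\kappa$ is regular and, by counting names, that $2^{<\kappa}=\kappa$. Further $<\kappa$-closed forcing preserves both statements.

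**The embedding.** Given $\dot Q$, append it as one more closed coordinate, $\dot Q_\kappa=\dot Q$. Put $P=P_{\kappa+1}$ and let $G\subseteq P$ be generic. In $V[G]$, fix $R\in\Gamma$ and $\theta$. Choose a name $\dot R$ for $R$ that is forced to be in $\Gamma$.

In $V$, choose $\lambda=|V_\lambda|>\theta$ of cofinality $\kappa$ with $P,\dot Q,\dot R\in V_\lambda$. Then $\lambda^{<\kappa}=\lambda$, and $2^\lambda=\lambda^+$ by (F2). By (F1), take an ultrapower $j:V\to M$ by a normal measure on $\mathcal P_\kappa(\lambda)$ with
$$j(\ell)(\kappa)=(\dot Q,\dot R,\lambda).$$
Then $j(\kappa)>\lambda$, $M$ is closed under $\lambda$-sequences, and $V_\lambda\subseteq M$.

In $M$, $j(P)$ is a mixed iteration of length $j(\kappa)+1$. Since $\kappa\in j(S)$, its first $\kappa+1$ coordinates form $P$. In the ccc case the next iterand is $\dot R$. By the definition of $S$, every closed coordinate above $\kappa$ exceeds $\lambda$. Finally,
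$$|\mathcal P(j(P))\cap M|=|j(\mathcal P(P))|\le(2^{|P|})^{\lambda^{<\kappa}}=\lambda^+.$$
So the hypotheses of Lemma 3 hold for $j(P)$ with $\delta=\kappa+1$.

**The master condition.** Note that $j{\restriction}P\in M$. For any $M$-generic $G'\subseteq j(P_\kappa)$, consider
$$\{\,j(p(\kappa))[G']:p\in G'\cap P,\ \kappa\in\operatorname{dom}p\,\}\subseteq j(\dot Q)[G'].$$
This family belongs to $M[G']$ and is indexed there by an ordinal below $j(\kappa)$. It is directed: if $r\le p$ in $P$ and $\kappa\in\operatorname{dom}p$, then by elementarity $r{\restriction}\kappa=j(r{\restriction}\kappa)$ forces $j(r(\kappa))\le j(p(\kappa))$.

Let $\sigma\in M$ name a lower bound, and put $m=\{(j(\kappa),\sigma)\}$. For $p\in P$, the condition $j(p)$ is $p{\restriction}\kappa\cup\{(j(\kappa),j(p(\kappa)))\}$ if $\kappa\in\operatorname{dom}p$, and is $p$ otherwise. Hence
$$p\cup m\le j(p)\qquad\text{for all }p\in P.$$

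**The lift.** Lemma 3 gives $C\in\Gamma$ in $V[G]$. In any $C$-generic extension $V[G][H]$ we have $G\cup\{m\}\subseteq H^*$, so $j''G\subseteq H^*$. Therefore $j$ lifts to
$$j:V[G]\to W=M[H^*],$$
and $W$ is closed under $\lambda$-sequences in $V[G][H]$.

In the ccc case, coordinate $\kappa+1$ of $H^*$ gives an $M[G]$-generic filter on $R$. It is $V[G]$-generic, because these two models have the same subsets of $R$. In the Cohen case, $C$ is equivalent to $\mathrm{Fn}(J,2)$ with $|J|\ge\lambda>|R|$, so it too adds a generic filter on $R$. This proves $\mathsf{LG}(\kappa,\Gamma)$ in $V[G]$.

If $\mathfrak c<\kappa$ held in $V[G]$, then $j$ would fix $\mathcal P(\omega)^{V[G]}$. But for $R=\mathrm{Fn}(\omega,2)$ the model $W$ contains a new real. So $\mathfrak c=\kappa$. ∎

## 4. The reflection principles

The arguments in this section are known in substance, from [II], [DTW] and [vD]. We include them for completeness.

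### Definitions

**The two $\mathsf{SDLS}$ principles.** For regular $\kappa>\omega_1$ and $\nu\in\{\omega_1,\kappa\}$, consider the following statement.

> $(*)_\nu$: Let $\lambda\ge\kappa$ be regular, let $X=H(\lambda)$, and let $\langle A_a:a\in X\rangle$ be stationary subsets of $\mathcal P_\nu(X)$. Then every club $D\subseteq\mathcal P_\kappa(X)$ contains a $Z$ such that $\bar\nu=|Z\cap\nu|$ is regular and uncountable, and $A_a\cap Z\cap\mathcal P_{\bar\nu}(Z)$ is stationary in $\mathcal P_{\bar\nu}(Z)$ for all $a\in Z$.

By [II, Propositions 3.1 and 4.1], $(*)_{\omega_1}$ is equivalent to $\mathsf{SDLS}^{int}_+(\mathcal L^{\aleph_0}_{stat},<\kappa)$, and $(*)_\kappa$ is equivalent to $\mathsf{SDLS}^{int}_+(\mathcal L^{\mathsf{PKL}}_{stat},<\kappa)$. We have absorbed into $D$ the requirement there that $Z$ be elementary in a given expansion of $(X,\in)$.

**The forcing axiom.** $\mathsf{MA}^{++}(\Gamma)$ says the following. Let $R\in\Gamma$, and let $\mathcal D$ be a family of fewer than $\mathfrak c$ dense subsets of $R$. Let $\mathcal A$ be a family of fewer than $\mathfrak c$ names, each for a stationary subset of some $\mathcal P_\nu(\rho)$ with $\omega<\nu\le\rho<\mathfrak c$ and $\nu$ regular. Then some filter $F\subseteq R$ meets every member of $\mathcal D$ and makes $\dot A(F)$ stationary for every $\dot A\in\mathcal A$.

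Here $\dot A(F)$ consists of the sets $b=\{\alpha:\exists p\in F\ (p\Vdash\alpha\in\dot b)\}$ such that $\Vdash\dot b\in\dot A$ and some condition in $F$ forces $\sup\dot b=\sup b$. (The displayed definition in [III] does not mention the condition in $F$ in the last clause. This reading is required by the statement there that $\dot A(F)=\dot A[F]$ for generic $F$.)

**Game reflection.** $\mathsf{GRP}^{<\kappa}(\le\kappa)$, from [I, §4], generalizes a principle of König [Kö]. It concerns the length-$\kappa$ games specified by subsets of $A^{<\kappa}$, where $|A|>\kappa$ is regular. It says that if player II has no winning strategy, then every $\kappa$-club in $[A]^{\le\kappa}$ contains a $B$ such that II has no winning strategy in the game restricted to $B$. We use it only through (F4).

### Consequences of $\mathsf{LG}$

**Lemma 4.** *Suppose that $\kappa=\mathfrak c$ is regular and $\mathsf{LG}(\kappa,\Gamma)$ holds. Then both $\mathsf{SDLS}$ principles, $\mathsf{Sat}$ and $\mathsf{MA}^{++}(\Gamma)$ hold. If $\Gamma$ is the class of Cohen posets, then $\mathsf{HH}(<\mathfrak c)$ holds.*

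**Proof.** In each part, take $C,H,h$ and $j:V\to W$ from $\mathsf{LG}$, with $\theta$ larger than the sizes of all the given objects. As $C$ is ccc, $j(\omega_1)=\omega_1$, so $\kappa>\omega_1$.

For regular uncountable $\nu$, recall that $A\subseteq\mathcal P_\nu(X)$ is stationary if and only if, for every $f:[X]^{<\omega}\to\mathcal P_\nu(X)$, some member of $A$ is closed under $f$. For $X\in V$, the ccc implies that each such $f$ in $V[H]$ is pointwise contained in one from $V$. Thus stationary subsets of $\mathcal P_\nu(X)$ in $V$ or in $V[h]$ remain stationary in $V[H]$. Also, a set in $W$ that is stationary in $V[H]$ is stationary in $W$.

*The principles $(*)_\nu$.* Put $Z=j''X\in W$. It is the union of the directed set $j''D\subseteq j(D)$, which has size $<j(\kappa)$ in $W$. So $Z\in j(D)$. Moreover $Z\cap j(\nu)=\nu$.

Each $x\in A_a$ belongs to $X$ and satisfies $j(x)=j''x$. Hence the bijection $j{\restriction}X:X\to Z$ carries $A_a$ into $j(A_a)\cap Z\cap\mathcal P_\nu(Z)$. The latter set is therefore stationary in $W$. So $Z$ witnesses the $j$-image of the required statement, and elementarity applies.

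*Saturated ideals.* Given $\lambda\ge\kappa$, let $\dot U$ be a $C$-name for
$$\{A\in V:A\subseteq\mathcal P_\kappa(\lambda),\ j''\lambda\in j(A)\}.$$
This is a fine ultrafilter on the ground model sets, normal and $\kappa$-complete for sequences in $V$. So $I=\{A:\ \Vdash_C A\notin\dot U\}$ is a proper, fine, normal, $\kappa$-complete ideal. If $I$-positive sets $A_i$ have pairwise intersections in $I$, then conditions forcing $A_i\in\dot U$ are pairwise incompatible. Thus $I$ is $\sigma$-saturated.

*The forcing axiom.* Given $R,\mathcal D,\mathcal A$, let $F\in W$ be the filter on $j(R)$ generated by $j''h$. It meets every member of $j(\mathcal D)=j''\mathcal D$.

Let $\dot A\in\mathcal A$ have parameters $\nu,\rho$, which are fixed by $j$. Given $b\in\dot A[h]$, choose $\dot b$ with $\Vdash\dot b\in\dot A$ and $\dot b[h]=b$. Conditions in $h$ decide $\sup\dot b$ and each statement $\alpha\in\dot b$ for $\alpha<\rho$. Their images make the same decisions about $j(\dot b)$. Hence $\dot A[h]\subseteq j(\dot A)(F)$, and so $j(\dot A)(F)$ is stationary in $W$. Since $j(\mathcal A)=j''\mathcal A$, elementarity gives the required filter in $V$.

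*Hamburger's Hypothesis.* Let $X$ be non-metrizable, with local bases $\mathcal B_x$ of size $<\kappa$. Since $j(\mathcal B_x)=j''\mathcal B_x$, the sets $j''U$ for $U\in\mathcal B_x$ form a local base at $j(x)$ in the subspace $j''X$ of $j(X)$. A compatible metric on this subspace in $W$ would pull back to one on $X$ in $V[H]$. If $C$ is Cohen, this contradicts (F3). So in $W$ the space $j(X)$ has a non-metrizable subspace of size $<j(\kappa)$. Apply elementarity. ∎

### A space that does not reflect

**Lemma 5** (van Douwen [vD])**.** *There is a first countable non-metrizable space whose subspaces of size less than the bounding number $\mathfrak b$ are all metrizable.*

**Proof.** Let $X=\omega^\omega\sqcup\omega\sqcup(\omega^\omega\times\omega)$. The pairs $(f,k)$ are isolated. The other points have basic neighbourhoods, for $n<\omega$,
$$U(f,n)=\{f\}\cup\{(f,k):k\ge n\},\qquad U(k,n)=\{k\}\cup\{(f,k):f(k)\ge n\}.$$
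If $X$ were metrizable, the points of the discrete subspace $\omega^\omega\cup\omega$ would have pairwise disjoint basic neighbourhoods. Let $U(k,g(k))$ be the one at $k$, and let $U(g,n)$ be the one at the resulting function $g$. Then $(g,n)\in U(g,n)\cap U(n,g(n))$, a contradiction.

A subspace of size $<\mathfrak b$ lies in $Y=F\cup\omega\cup(F\times\omega)$ for some bounded $F\subseteq\omega^\omega$. Choose $g$ and numbers $n_f$ such that $f(k)<g(k)$ for all $f\in F$ and $k\ge n_f$. The sets $U(f,n_f)$ for $f\in F$, the sets $U(k,g(k))\cap Y$, and the remaining singletons partition $Y$ into open sets. Each piece has a $\sigma$-discrete base of clopen sets, since it is Hausdorff and first countable with at most one non-isolated point. So each piece is metrizable, and so is their sum $Y$. ∎

## 5. Proof of Theorem 1

For either choice of $\Gamma$, let $M_0$ be an extension by the poset $P_\kappa$ of Theorem 2. Taking $\dot Q$ trivial shows that $\kappa=\mathfrak c=2^{<\kappa}$ is regular in $M_0$. The cardinal $\kappa_1$ remains supercompact there, because $|P_\kappa|<\kappa_1$.

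Force over $M_0$ with $\mathrm{Col}(\kappa,<\kappa_1)$, which is $<\kappa$-directed closed. By Theorem 2, the extension satisfies $\mathfrak c=\kappa$ and $\mathsf{LG}(\kappa,\Gamma)$. By (F4), it satisfies $\mathsf{GRP}^{<\mathfrak c}(\le\mathfrak c)$. Lemma 4 gives the rest of $\mathsf{Refl}$, together with $\mathsf{Sat}$ and $\mathsf{MA}^{++}(\Gamma)$.

In the Cohen case, Lemma 4 also gives $\mathsf{HH}(<\mathfrak c)$. In the ccc case Martin's Axiom holds, so $\mathfrak b=\mathfrak c$, and Lemma 5 refutes $\mathsf{HH}(<\mathfrak c)$. ∎

## References

* [I] S. Fuchino, A. Ottenbreit Maschio Rodrigues, H. Sakai, *Strong downward Löwenheim–Skolem theorems for stationary logics, I*, Arch. Math. Logic 60 (2021).
* [II] The same authors, *Strong downward Löwenheim–Skolem theorems for stationary logics, II: reflection down to the continuum*, Arch. Math. Logic 60 (2021); arXiv:2009.03348.
* [III] The same authors, *Strong downward Löwenheim–Skolem theorems for stationary logics, III: mixed support iteration*, arXiv, July 2021.
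* [C] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
* [CF] J. Cummings, M. Foreman, *The tree property*, Adv. Math. 133 (1998).
* [DTW] A. Dow, F. D. Tall, W. A. R. Weiss, *New proofs of the consistency of the normal Moore space conjecture I, II*, Topology Appl. 37 (1990).
* [Kö] B. König, *Generic compactness reformulated*, Arch. Math. Logic 43 (2004).
* [Kr] J. Krueger, *A general Mitchell style iteration*, Math. Log. Q. 54 (2008).
* [L] R. Laver, *Making the supercompactness of κ indestructible under κ-directed closed forcing*, Israel J. Math. 29 (1978).
* [S] R. M. Solovay, *Strongly compact cardinals and the GCH*, in Proceedings of the Tarski Symposium, AMS, 1974.
* [U] S. Unger, *Fragility and indestructibility of the tree property*, Arch. Math. Logic 51 (2012).
* [vD] E. K. van Douwen, *The integers and topology*, in Handbook of Set-Theoretic Topology, North-Holland, 1984.
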